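\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\ot}{\leftarrow}

\title{Optimal Randomized and Deterministic Scheduling\\ with Setup Time and Unknown Execution Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization for $n$ jobs that are processed in batches on $m$ identical machines. Each batch incurs a known monotone subadditive setup time, and the execution time of a job is revealed only when it finishes. A batch may be confined to one machine or shared by several, and preemption may be allowed or forbidden. Kawase, Makino, Phan, and Sumita found the optimal deterministic competitive ratios of these four settings in terms of $n$ alone and of $m$ alone. We show that randomization improves each of them at least exponentially. Without preemption, $\Theta(n^{1/3})$ and $\Theta(n^{1/4})$ both become $\Theta(\log n)$. With preemption, $\Theta(\log n/\log\log n)$ becomes $\Theta(\log\log n)$ for single-machine batches and $\Theta(\log^* n)$ for shared batches. More generally, in all four settings and for every pair $(n,m)$, we determine the optimal randomized and deterministic competitive ratios up to absolute constant factors.
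\end{abstract}

\section{Introduction}
A scheduler that pays a setup for every batch would like its batches to be large. When execution times are unknown, however, a large batch may hide much work and keep one machine busy long after the others have finished. Kawase, Makino, Phan, and Sumita~\cite{KMPS} formalized this conflict as the \emph{unknown execution time scheduling (UETS)} problem. An algorithm repeatedly forms batches from $n$ jobs and assigns them to $m$ identical machines so as to minimize the makespan. In \emph{sUETS}, a batch goes to a single machine. In \emph{mUETS}, it may be shared by several machines, each of which pays its setup time. Both problems have a non-preemptive and a preemptive version.

The bounds of~\cite{KMPS} are tight for deterministic algorithms if one takes the worst $m$ for a given $n$, or the worst $n$ for a given $m$. This leaves two questions. First, their adversaries place the long jobs after seeing the batches, so it is not clear how much of the hardness survives randomization. Second, a scheduler knows both $n$ and $m$, and one would like to know the best ratio for that pair. We answer both questions.

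Let $\OPT$ be the makespan of an optimal schedule that knows all execution times. A randomized algorithm is \emph{$\rho$-competitive} if its expected makespan is at most $\rho\cdot\OPT$ on every instance. As usual, the instance does not depend on the random choices of the algorithm.

\subsection{Our results}
Throughout, $n\ge m\ge2$, and we write
\[
N=\lfloor n/m\rfloor,\qquad M=\min\{m,N\},\qquad \log x=\max\{1,\log_2x\}.
\]
We let $\log^*x$ be the least $k\ge1$ for which the $k$-fold iterate of $\log$ maps $x$ to $1$.

\begin{theorem}\label{thm:main}
For all $n\ge m\ge 2$, the optimal competitive ratios of the UETS problems with $n$ jobs and $m$ machines are those in Table~\ref{tab:main}, up to absolute constant factors. The upper bounds hold for all monotone subadditive setup times. The lower bounds hold even for unweighted type-specific setup times.
\end{theorem}

\begin{table}[t]
\centering\small
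\caption{Optimal competitive ratios for every $(n,m)$, where $N=\lfloor n/m\rfloor$ and $M=\min\{m,N\}$.}\label{tab:main}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|cc|cc}
\toprule
& deterministic & Thms. & randomized & Thms.\\
\midrule
non-preemptive sUETS & $\min\{m,\sqrt N\}$ & \ref{thm:known}, \ref{thm:s-det-hard}
& $\min\big\{\sqrt M,\ \frac{\log m}{\log(\log m/\log M)}\big\}$ & \ref{thm:s-np}, \ref{thm:s-np-hard}\\
non-preemptive mUETS & $\sqrt M$ & \ref{thm:known}, \ref{thm:m-det-hard}
& $\min\big\{\sqrt M,\ \sqrt{\log m\cdot\log\frac{M}{\log m}}\big\}$ & \ref{thm:m-np}, \ref{thm:m-np-hard}\\
preemptive sUETS & $\min\big\{m,\frac{\log N}{\log\log N}\big\}$ & \ref{thm:s-det}, \ref{thm:s-det-hard}
& $\log\log M$ & \ref{thm:s-p}, \ref{thm:s-p-hard}\\
preemptive mUETS & $\frac{\log M}{\log\log M}$ & \ref{thm:m-det}, \ref{thm:m-det-hard}
& $\log^*M$ & \ref{thm:m-p}, \ref{thm:m-p-hard}\\
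\bottomrule
\end{tabular}
\end{table}

\begin{table}[t]
\centering\small
\caption{Optimal competitive ratios in terms of one parameter.}\label{tab:compare}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cc|cc}
\toprule
& \multicolumn{2}{c|}{deterministic~\cite{KMPS}} & \multicolumn{2}{c}{randomized (this paper)}\\
\midrule
non-preemptive sUETS & $\Theta(m)$ & $\Theta(n^{1/3})$ & $\Theta(\log m)$ & $\Theta(\log n)$\\
non-preemptive mUETS & $\Theta(\sqrt m)$ & $\Theta(n^{1/4})$ & $\Theta(\log m)$ & $\Theta(\log n)$\\
preemptive sUETS & $\Theta(m)$ & $\Theta\big(\frac{\log n}{\log\log n}\big)$ & $\Theta(\log\log m)$ & $\Theta(\log\log n)$\\
preemptive mUETS & $\Theta\big(\frac{\log m}{\log\log m}\big)$ & $\Theta\big(\frac{\log n}{\log\log n}\big)$ & $\Theta(\log^*m)$ & $\Theta(\log^*n)$\\
\bottomrule
\end{tabular}
\end{table}

Taking $n=m^2$ or $m=\lfloor\sqrt n\rfloor$ maximizes the randomized entries up to constant factors and gives the comparison in Table~\ref{tab:compare}. In particular, every setting has a randomized ratio of $\O(\log m)$, however many jobs there are.

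The randomized bounds are the main contribution. Our algorithms process random samples of a set of jobs to estimate its total execution time, and then decide how many setups the set deserves. The four settings differ in how quickly this can be done and in the cost of an underestimate.

The deterministic column is much closer to~\cite{KMPS}. Its non-preemptive upper bounds are theirs, and its other bounds refine their arguments to cover all pairs $(n,m)$.

\subsection{Related work}
Without setups, Graham's list scheduling is $(2-1/m)$-competitive~\cite{Graham}. Shmoys, Wein, and Williamson~\cite{SWW} developed general techniques for unknown execution times, including guess-and-double and a reduction that removes release times. We use both ideas.

With setups, the closest work is~\cite{KMPS}, and we know of no later improvement of its bounds. Its preemptive mUETS problem abstracts the metric model of Goko et al.~\cite{Goko}. M\"acker et al.~\cite{Macker} study maximum flow time on one machine with setups and unknown execution times. Bast~\cite{Bast} studies scheduling in chunks with an overhead per chunk, given vague information about processing times. In a different non-clairvoyant model with sequential and parallel phases, Robert and Schabanel~\cite{RS} show that the makespan ratio is $\Theta(\log n/\log\log n)$ with or without randomization.

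Several of our tools come from distributed and parallel computing. Estimating an unknown quantity from samples at geometric rates is standard in contention resolution~\cite{GFL}, and binary search over the rates is due to Willard~\cite{Willard}. Giving rapidly growing resources to a shrinking set of unfinished tasks underlies $\log\log n$ and $\log^*n$ bounds for parallel hashing and load balancing~\cite{GMV,BH,GMW,LW}. Our randomized preemptive lower bounds resemble the round-by-round arguments of~\cite{GMW,LW}. The models in these papers differ from ours, and we do not invoke their results.

\section{Preliminaries}
We use the model of~\cite{KMPS}. Let $[k]=\{1,\dots,k\}$. A set $J$ of $n$ jobs is available at time $0$. The setup time $c\colon2^J\to\mathbb R_+$ is known, monotone, and subadditive. The execution time $p_j\ge0$ becomes known when job $j$ is completed. We call $p(X)=\sum_{j\in X}p_j$ the \emph{load} of $X$.

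A batch consists of uncompleted jobs that are not currently in another batch. Empty batches are skipped. If a batch $X$ is assigned to $s$ machines, each of them spends time $c(X)$ on the setup, and then they take the jobs one by one as they become free. Our algorithms rely only on the following properties of the model.
\begin{itemize}
\item[(M1)] The batch takes time between $c(X)+p(X)/s$ and $c(X)+p(X)/s+\max_{j\in X}p_j$. If $s=1$, it takes exactly $c(X)+p(X)$.
\item[(M2)] If it is preempted after $t$ time units, the set $X'$ of completed jobs satisfies $c(X)+p(X')/s+\max_{j\in X}p_j\ge t$. The machines become free within a further time $c(X)+\max_{j\in X}p_j$. The uncompleted jobs need a new batch and a new setup.
\end{itemize}
In particular, our algorithms need no control over the order of jobs within a batch. Our lower bounds hold even if the algorithm chooses this order when it assigns the batch, observes every start and completion, and preempts without delay.

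By subadditivity, $\OPT$ is the minimum of $\max_i(c(X_i)+p(X_i))$ over all partitions $(X_1,\dots,X_m)$ of $J$. Fix a partition that minimizes $\max_ic(X_i)$, and call the minimum $C$. Cut each $X_i$ into $\lceil|X_i|/N\rceil$ sets of at most $N$ jobs, which we call \emph{classes}. There are at most $m+n/N\le3m$ classes. If time is scaled so that $\OPT\le1$, then for every job $j$ and every subset $Y$ of a class,
\begin{equation}\label{eq:basic}
c(Y)\le C\le1,\qquad p_j\le1,\qquad p(J)\le m,\qquad p(Y)\le M.
\end{equation}

We use the following known upper bounds.
\begin{theorem}[Kawase et al.~\cite{KMPS}]\label{thm:known}
Non-preemptive sUETS has deterministic algorithms with competitive ratios $m$ and $\O(\sqrt{n/m})$. Non-preemptive mUETS has, in addition, one with ratio $\O(\sqrt m)$.
\end{theorem}

We also use the Chernoff bounds: if $Z$ is a sum of independent $[0,1]$-valued random variables and $\mu=\E Z$, then
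\begin{equation}\label{eq:chernoff}
\Pr[Z\ge x]\le(e\mu/x)^x\quad(x>0),\qquad \Pr[Z\le\mu/2]\le e^{-\mu/8}.
\end{equation}

\subsection{Reduction to a known makespan}
We describe our preemptive algorithms in terms of a guess $G$ for $\OPT$. Let $Y$ be a subset of a class. To \emph{attempt $Y$ on $s$ machines} means to assign it to $\min\{s,m\}$ machines and to preempt it if it is unfinished after time $c(Y)+3G$. In that case the attempt \emph{fails}, and otherwise it \emph{succeeds}. We call $s$ the \emph{demand} of the attempt. A \emph{round} is a collection of attempts on disjoint sets. A \emph{procedure} takes $G$ and the currently uncompleted jobs, and performs an adaptively chosen sequence of rounds.

We analyze procedures only for $G\ge\OPT$, and we always scale time so that $G=1$. Then \eqref{eq:basic} holds, and an attempt with $s\ge m$ succeeds. By (M1) and (M2), we have the following.
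\begin{itemize}
\item[(A1)] Failure implies $p(Y)>2s$, and success implies $p(Y)\le3s$. For $s=1$, failure is equivalent to $p(Y)>3$.
\item[(A2)] A failed attempt completes load at least $2s$. Hence the failed attempts have total demand at most $m/2$.
\end{itemize}

\begin{lemma}\label{lem:guess}
Let $r=r(n,m)\ge1$. Suppose that, whenever $G\ge\OPT$, a procedure completes all remaining jobs within $r$ rounds and total demand $rm$ with probability at least $3/4$. Then there is an $\O(r)$-competitive preemptive algorithm. It is deterministic if the procedure is, and it is an sUETS algorithm if all demands are $1$.
\end{lemma}
\begin{proof}
If $C=0$, list scheduling of single jobs is $2$-competitive. Assume $C>0$.

To execute a round of demand $S$, pack its attempts greedily into consecutive groups that use at most $m$ machines each, and run the groups one after another. Two consecutive groups have demand more than $m$, so there are at most $2S/m+1$ groups. If $G\ge\OPT$, a group occupies the machines for time at most $6G$, including the preemption delay. Thus $r$ rounds of total demand $rm$ take time at most $18rG$.

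Let $G_1=C$. In trial $i$, run the procedure with guess $G_i$ and new random bits for time at most $18rG_i$. If jobs remain, preempt everything and wait until all machines are free. This takes time $D_i\le2\OPT$ by (M2). Set $G_{i+1}=\max\{2G_i,D_i/2\}$, and charge the delay $D_i\le 2G_{i+1}$ to trial $i+1$, even if no job is left for that trial. If $G^*$ is the last guess, the makespan is at most $\sum_i(18r+2)G_i\le40rG^*$.

The first guess that is at least $\OPT$, if there is one, is at most $2\OPT$. From then on the guesses exactly double, and each trial is the last one with conditional probability at least $3/4$. Hence $\E G^*\le2\OPT\sum_{j\ge0}2^j4^{-j}=4\OPT$.
\end{proof}

\subsection{Instances for the lower bounds}
All lower bounds use \emph{unweighted type-specific} setup times: each job has one of at most $m$ types, and $c(X)$ is the number of types in $X$. With one type, the setup time is \emph{constant}. A job is \emph{heavy} ($p_j=1$) or \emph{light} ($p_j=0$). If a construction has fewer than $n$ jobs, we add light jobs of the first type and omit them from all counts below.

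Suppose that there are $H$ heavy jobs. Giving the light jobs of each type their own machine and spreading the heavy jobs evenly shows that
\begin{equation}\label{eq:opt}
\OPT\le1+2\lceil H/m\rceil\le3+2H/m.
\end{equation}
We call a distribution over the execution times \emph{$T$-hard} if $\E H\le m$ and every deterministic algorithm has makespan at least $T$ with probability at least $1/2$. Then $\E\,\OPT\le5$. Averaging over the random bits of an algorithm (Yao's principle) shows that every randomized algorithm has ratio at least $T/10$. Since all ratios are at least $1$, we may always assume that the claimed lower bound exceeds a sufficiently large constant.

A job is \emph{fresh at time $t$} if its execution has not been started strictly before $t$. The run of a deterministic algorithm before $t$ does not depend on the execution times of these jobs. An adversary may therefore declare them heavy at time $t$. Likewise, if execution times are independent, conditioning on the run before $t$ does not change the joint distribution of the fresh jobs.

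\begin{lemma}\label{lem:lists}
Let $t\ge0$ be an integer. The run before time $t$ determines a partition of the fresh jobs of each type into ordered \emph{lists}, each with an integer \emph{capacity} $s\ge0$, such that:
\begin{itemize}
\item[(i)] Each type has at most one list of capacity $0$. The total capacity is at most $tm$.
\item[(ii)] A job that is preceded by at least $s$ heavy jobs in a list of capacity $s$ is still fresh at time $t+1$.
\end{itemize}
For sUETS with one type, there are at most $m$ lists of positive capacity, each of capacity $1$.
\end{lemma}
\begin{proof}
Call a batch \emph{active} if it was assigned before $t$, was not preempted before $t$, has at most $t$ types, and contains a fresh job. No other batch can start a fresh job during $[t,t+1)$. Indeed, a batch assigned at time $t$ or later, or one with more than $t$ types, does not finish its setup before $t+1$.

For each active batch on $s$ machines and each of its types, form a list of capacity $s$ from the fresh jobs of that type, in the order of the batch. The other fresh jobs of each type form a list of capacity $0$. Active batches use disjoint sets of machines, which gives (i) and the last claim.

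Suppose that a job as in (ii) starts during $[t,t+1)$. It must start in its active batch, and the $s$ heavy jobs before it must have started in the same interval. They still occupy all $s$ machines of the batch, a contradiction.
\end{proof}

\begin{remark}
In a variant considered in~\cite{KMPS}, each machine sets up and processes the types of a batch one at a time. Our lower bounds hold there too. The non-preemptive proofs use only (M1) and the total setup time. In Lemma~\ref{lem:lists}, give a batch and a type the capacity equal to the number of machines of the batch that are setting up for or working on that type just before $t$, and merge the lists of capacity $0$ of each type.
\end{remark}

\section{Single Machine Batch Allocation}
This section proves the sUETS rows of Table~\ref{tab:main}. Lemmas~\ref{lem:np} and~\ref{lem:np-hard} are stated so that they also apply to mUETS.

\subsection{Algorithms}
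We begin without preemption. We process a random sample of each class and keep doubling its sampling rate. Once the load of the sample exceeds $C$, we cut the rest of the class into random sets of the same rate. The observed load pays, in expectation, for the setups of these sets. The sets are unlikely to have large load, because the previous sample had load at most $C$.

Put
\[
\ell=\log m,\qquad h=\lceil\log(M/\ell)\rceil,
\]
so that $M/\ell\le2^h\le2m$ and $h\le2\log M\le2\ell$. Give each job an independent uniform \emph{label} in $[2^h]$. For $0\le k<h$, the \emph{$k$-blocks} of a class $X$ are the $2^{h-k}$ sets of its jobs with labels in $((y-1)2^k,y2^k]$, for $y\in[2^{h-k}]$. Let $P_k$ be the first $k$-block, and let $P_h=X$. Then $P_{k+1}\setminus P_k$ is the second $k$-block.

Algorithm~\ref{alg:np} has parameters $d,s\in[m]$, and $s=1$ for sUETS. Each job also receives an independent uniform \emph{color} in $[d]$, and the colors divide each block into $d$ \emph{pieces}. To \emph{release} a block means to put its pieces into a common queue. We form $\lfloor m/s\rfloor$ teams of $s$ machines. Whenever a team is free and the queue is nonempty, the team takes a piece and processes it as one batch.

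\begin{algorithm}[ht]
Release $P_0$\;
\For{$k\ot0,1,\dots,h-1$}{
Wait until $P_k$ is completed\;
\lIf{$p(P_k)\le C$}{release $P_{k+1}\setminus P_k$}
\lElse{release all $k$-blocks other than $P_k$ and stop}
}
\caption{Non-preemptive algorithm, run for all classes concurrently}\label{alg:np}
\end{algorithm}

\begin{lemma}\label{lem:np}
Algorithm~\ref{alg:np} is $\O\big(dsh+\frac{\ell}{s\log d}\big)$-competitive.
\end{lemma}
\begin{proof}
Scale time so that $\OPT=1$. Let $B$ be the total number of released blocks, and let $\Lambda$ be the largest load of a released piece.

We first bound $B$. A class $X$ releases at most $h+1+\sum_{k<h}2^{h-k}\mathbf 1[p(P_k)>C]$ blocks. We have $C\cdot\Pr[p(P_k)>C]\le\E\,p(P_k)=2^{k-h}p(X)$. Summing over the classes gives
\begin{equation}\label{eq:blocks}
C\cdot\E B\le3m(h+1)+h\,p(J)\le7hm.
\end{equation}

Next we bound $\Lambda$. Call a $k$-block of $X$ \emph{dense} if its expected load $2^{k-h}p(X)$ exceeds $64\ell$. No $0$-block is dense, because $p(X)\le M$. Suppose that $X$ has dense blocks, and let $k\ge1$ be their lowest level. A dense block of $X$ is released only if $p(P_{k-1})\le C\le1$. As $\E\,p(P_{k-1})>32\ell$, this has probability at most $e^{-4\ell}\le m^{-4}$ by~\eqref{eq:chernoff}.

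A fixed piece of a non-dense block has expected load at most $64\ell/d$. By~\eqref{eq:chernoff}, its load reaches $x=256\ell/\log d$ with probability at most
\[
\Big(\frac{e\log d}{4d}\Big)^{x}\le\big(2^{-(\log d)/2}\big)^{x}=m^{-128}.
\]
There are at most $3m\cdot2^{h+1}d\le12m^3$ pieces, released or not. Since $\Lambda\le m$ always holds,
\begin{equation}\label{eq:piece}
\E\Lambda\le x+m(3m^{-3}+12m^{-125})=\O(\ell/\log d).
\end{equation}

Finally, we bound the makespan. By (M1), a piece $Y$ takes time at most $\min\{C+2p(Y),\,2+p(Y)/s\}$. There are at least $m/(2s)$ teams. Hence the total time during which all teams are busy is at most $(2s/m)(dCB+2m)$.

The class that finishes last releases its blocks in at most $h+1$ waves, each beginning when the previous wave ends. In each wave, consider the piece that finishes last. All teams are busy while it waits in the queue. The waves other than the last two, if there are any, together form a set $P_k$ with $p(P_k)\le C\le 1$. The makespan is therefore at most
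\[
\frac{2s}{m}(dCB+2m)+2(h+1)+\frac{1+2\Lambda}{s}.
\]
The lemma follows from \eqref{eq:blocks} and~\eqref{eq:piece}.
\end{proof}

\begin{theorem}\label{thm:s-np}
Non-preemptive sUETS has a randomized algorithm with competitive ratio
\[
\O\Big(\min\Big\{\sqrt M,\ \frac{\log m}{\log(\log m/\log M)}\Big\}\Big).
\]
\end{theorem}
\begin{proof}
Take $s=1$ and $d=\lceil\sqrt{\ell/h}\,\rceil$ in Lemma~\ref{lem:np}. Since $\ell/h\ge1/2$, both $dh=\O(\ell/\sqrt{\ell/h})$ and $\ell/\log d$ are $\O(\ell/\log(\ell/h))$. As $h\le2\log M$, this gives the second term of the minimum. If $M=m$, that term is already $\O(\sqrt M)$. If $M=N$, Theorem~\ref{thm:known} gives the ratio $\O(\sqrt M)$, and we use the algorithm with the better guarantee.
\end{proof}

With preemption, it is safe to try a sample that is too large. We can thus estimate the load of a class by binary search. We cut the class into about that many random sets, and refine the sets that fail at a doubly exponential rate.

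Let $g=\lceil\log M\rceil$ and $R_t=2^{2^t}$. Let $t^*\ge0$ be the least integer with $R_{t^*}^2\ge8\beta M$, where $\beta$ is the absolute constant in~\eqref{eq:moment} below. To \emph{draw $k$ samples} from $X$ means to form disjoint sets $Y_1,\dots,Y_k$ by putting each job of $X$, independently, into $Y_i$ with probability $2^{-i}$ and into no set with probability $2^{-k}$.

\begin{algorithm}[ht]
Let $X$ be the set of uncompleted jobs of the class, and draw $g$ samples from $X$\;
$I\ot0$ and $I'\ot g+1$\;
\While{$I'-I>1$}{
Attempt $Y_i$ on one machine, where $i=\lfloor(I+I')/2\rfloor$\;
\leIf{the attempt fails}{$I\ot i$}{$I'\ot i$}
}
Let $W=2^I$, and give each job of $X$ a new independent uniform label in $[0,1)$\;
For each $t$, divide $X$ into \emph{$t$-cells} by cutting $[0,1)$ into $WR_t$ equal intervals\;
Attempt the uncompleted part of each $0$-cell on one machine\;
\For{$t\ot1,\dots,t^*$}{Do the same for each $t$-cell that lies in a failed $(t-1)$-cell\;}
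Attempt each remaining job alone on one machine\;
\caption{Procedure for preemptive sUETS; all classes proceed in common rounds}\label{alg:s-p}
\end{algorithm}

\begin{theorem}\label{thm:s-p}
Preemptive sUETS has a randomized $\O(\log\log M)$-competitive algorithm.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:guess} to Algorithm~\ref{alg:s-p}, which has $\O(\log\log M)$ rounds. Fix a class, and let $w=p(X)$ and $\mu_i=2^{-i}w$.

If the search ends with $I=i\ge1$, then $p(Y_i)>3$. By~\eqref{eq:chernoff}, this has probability at most $\mu_i^3$. Separating the terms with $2^i\le w$ from the others, we get
\begin{equation}\label{eq:W}
\E W\le1+\sum_{i\ge1}2^i\min\{1,\mu_i^3\}\le1+4w.
\end{equation}
If $\mu_i\ge12$, then $i<g$, and $I=i$ implies $p(Y_{i+1})\le3$. By~\eqref{eq:chernoff}, this has probability at most $e^{-\mu_i/16}$. The $\mu_i$ form a geometric sequence with ratio $1/2$, so for an absolute constant $\beta$,
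\begin{equation}\label{eq:moment}
\E\big[(w/W)^2\big]\le144+\sum_{i:\,\mu_i\ge12}\mu_i^2e^{-\mu_i/16}\le\beta.
\end{equation}

Let $F_t$ be the number of $t$-cells, over all classes, whose load exceeds $3$. Here the load includes the jobs that the procedure has already completed. Only these cells can fail, in whatever order the jobs are executed. Given $W$, a $t$-cell has load more than $3$ with probability at most $(w/(WR_t))^3$. Summing over cells and classes and using~\eqref{eq:moment} gives
\[
\E F_t\le\sum_X\frac{\E[w^3/W^2]}{R_t^2}\le\frac{\beta m}{R_t^2}.
\]

Each $t$-cell consists of $R_t$ cells of the next level. By~\eqref{eq:W}, the expected demand before the last line is at most
\[
\O(m\log\log M)+\sum_X2\,\E W+\sum_{t\ge0}R_t\,\E F_t=\O(m\log\log M).
\]
By Markov's inequality, this demand exceeds eight times its expectation with probability at most $1/8$. Also, $\Pr[F_{t^*}\ge m/M]\le1/8$.

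Suppose that neither event occurs. If $M=m$, then $F_{t^*}=0$ and no job remains. If $M=N$, then at most $NF_{t^*}<m$ jobs remain, and the last line completes them with demand at most $m$. Hence Lemma~\ref{lem:guess} applies with $r=\O(\log\log M)$.
\end{proof}

For the deterministic bound, we apply the splitting strategy of~\cite{KMPS} to the classes.

\begin{theorem}\label{thm:s-det}
Preemptive sUETS has a deterministic algorithm with ratio $\O\big(\min\big\{m,\frac{\log N}{\log\log N}\big\}\big)$.
\end{theorem}
\begin{proof}
Let $q\ge2$ be the least integer with $q^q\ge N$. Attempt every class on one machine. After each failure, cut the uncompleted jobs of the batch into $q$ nearly equal sets, and attempt them in the next round. Sets in round $q+1$ have at most one job, so these attempts succeed. By (A2), the total demand is at most $3m+qm/2$. Lemma~\ref{lem:guess} gives the ratio $\O(q)$, and Theorem~\ref{thm:known} gives the ratio $m$.
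\end{proof}

\subsection{Lower bounds}
We begin with the randomized non-preemptive bound. An algorithm that finishes a type with few setups must at some point assign many of its jobs, compared with the number it has already seen. We make each such decision slightly dangerous, and the algorithm has to make $\Omega(m)$ of them.

\begin{lemma}\label{lem:np-hard}
Let $K=\min\{M,\lfloor m^{1/8}\rfloor\}\ge32$ and $\lambda=\frac12\ln m$, and let $T$ be a positive integer. Put $\gamma=2/(e^{\lambda/T}-1)$ for sUETS and $\gamma=2T/\lambda$ for mUETS. If
\[
4T^2e^{2\gamma T}<K,
\]
then the non-preemptive problem has a $T$-hard distribution.
\end{lemma}
\begin{proof}
Take $m$ types with $K$ jobs each, and treat the types independently. With probability $1-1/K$, a type is \emph{clean}, and all its jobs are light. Otherwise, we draw $\theta$ uniformly from $[0,1]$ and make each of its jobs heavy independently with probability $\theta$. Then $\E H\le m$.

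Fix a deterministic algorithm. We expose the execution times of a batch when it is assigned, one type at a time. A \emph{step} is a pair of a batch and a type occurring in it. Let $b$ be the number of jobs of this type in the batch, $s$ the number of machines of the batch, and $x$ the number of jobs of this type assigned earlier. The step is \emph{risky} if these $x$ jobs are all light and
\[
b\ge2sT,\qquad sT\ln(1+2x/b)\le\lambda.
\]
The values exposed so far determine the next step and whether it is risky.

Consider a risky step, and put $u=sT$. If exactly $u$ of its $b$ jobs are heavy, the batch takes time at least $T$. The types are independent, so the probability of this event given the history is its probability given that the $x$ earlier jobs are light. This is at least the probability that both events occur, which is
\begin{align*}
\frac1K\binom bu\int_0^1\theta^u(1-\theta)^{x+b-u}\,d\theta
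&=\frac1{K(x+b+1)}\prod_{i=0}^{u-1}\frac{b-i}{x+b-i}\\
&\ge\frac{(1+2x/b)^{-u}}{2K^2}\ge\frac{m^{-3/4}}2.
\end{align*}
Hence the probability that there are at least $m/4$ risky steps and the makespan is less than $T$ is at most $(1-m^{-3/4}/2)^{m/4}\le e^{-m^{1/4}/8}\le1/4$. By Markov's inequality, the probability that more than $m/4$ types are not clean is at most $4/K\le1/8$.

It remains to show that there are at least $m/4$ risky steps whenever the makespan is less than $T$ and at most $m/4$ types are not clean. Each step contributes $s$ to the total setup time, which is less than $mT$. Thus at least $m/2$ types satisfy $\sum s\le2T$, where the sum is over the steps of the type. At least $m/4$ of these types are clean.

Suppose that one of these clean types has no risky step. Each of its steps satisfies either $b<2sT$ or
\[
b<\frac{2x}{e^{\lambda/(sT)}-1}\le\gamma sx.
\]
In both cases $x+b\le e^{\gamma s}x+2sT$. Iterating from $x=0$ gives $K\le e^{\gamma\sum s}\cdot2T\sum s\le4T^2e^{2\gamma T}$, a contradiction.
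\end{proof}

\begin{theorem}\label{thm:s-np-hard}
Every randomized algorithm for non-preemptive sUETS has competitive ratio
\[
\Omega\Big(\min\Big\{\sqrt M,\ \frac{\log m}{\log(\log m/\log M)}\Big\}\Big).
\]
\end{theorem}
\begin{proof}
With $K$ and $\lambda$ as in Lemma~\ref{lem:np-hard}, put $z=\lambda/\ln K\ge4$ and
\[
T=\big\lfloor\min\{\sqrt K/4,\ \lambda/(4\ln z)\}\big\rfloor.
\]
If $K=M$, then $T$ has the claimed order. Otherwise $K=\lfloor m^{1/8}\rfloor$ and $T=\Omega(\log m)$, which also suffices. We may assume $K\ge32$ and $T\ge1$.

Since $e^{\lambda/T}-1\ge z^4-1\ge z^3$ and $4T\le\lambda$, we have $2\gamma T\le\lambda/z^3=(\ln K)/z^2$. If $z^2\ge\ln K$, then $4T^2e^{2\gamma T}\le eK/4<K$. Otherwise $\lambda^2<(\ln K)^3$, and
\[
4T^2e^{2\gamma T}\le\tfrac14(\ln K)^3K^{1/16}<K.
\]
In both cases Lemma~\ref{lem:np-hard} applies.
\end{proof}

With preemption, we show that one unit of time can at best square the fraction of fresh jobs, up to a constant factor.

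\begin{theorem}\label{thm:s-p-hard}
Every randomized algorithm for preemptive sUETS has competitive ratio $\Omega(\log\log M)$, even for constant setup times.
\end{theorem}
\begin{proof}
Let $K$ be the largest power of two with $K\le\sqrt M$. Take $mK$ jobs of one type, each heavy independently with probability $1/K$. Put $b_t=16K\cdot2^{-7\cdot2^t}$, so that $b_0=K/8$ and $b_{t+1}=b_t^2/(16K)$. Let $T$ be the largest integer with $b_T\ge1$. Then $T=\Theta(\log\log M)$, and $b_0,\dots,b_T$ are integers.

Fix a deterministic algorithm, and let $U_t$ be the number of fresh jobs at time $t$. We have $U_0=8mb_0$. For $t<T$, condition on a run before $t$ with $U_t\ge8mb_t$. Cut each list of Lemma~\ref{lem:lists} into consecutive segments of $2b_t$ jobs, discarding any incomplete segment. There are at most $m+1$ lists, so at least $4m-(m+1)\ge2m$ segments remain.

The first half of a segment contains a heavy job with probability at least $1-e^{-b_t/K}\ge b_t/(2K)$, independently of the other segments. If it does, the second half is fresh at time $t+1$. The expected number of such segments is at least $mb_t/K\ge\sqrt M$. By~\eqref{eq:chernoff}, with probability at least $1-e^{-\sqrt M/8}$,
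\[
U_{t+1}\ge\frac{mb_t}{2K}\cdot b_t=8mb_{t+1}.
\]
Thus, for large $M$, some job is fresh at time $T$ with probability at least $1-Te^{-\sqrt M/8}\ge1/2$. The distribution is $T$-hard.
\end{proof}

Finally, we extend the deterministic lower bounds of~\cite{KMPS} to all pairs $(n,m)$.

\begin{theorem}\label{thm:s-det-hard}
Even for constant setup times, every deterministic algorithm for sUETS has ratio $\Omega(\min\{m,\sqrt N\})$ without preemption and $\Omega\big(\min\big\{m,\frac{\log N}{\log\log N}\big\}\big)$ with preemption.
\end{theorem}
\begin{proof}
Take $n$ jobs of one type. Without preemption, let $T=\min\{m,\lfloor\sqrt N\rfloor\}$, and run the algorithm with all jobs light. If some batch has at least $T$ jobs, make $T$ of them heavy. The algorithm still assigns this batch, and it takes time at least $T$. Otherwise there are at least $n/T\ge mT$ batches, so some machine performs at least $T$ setups. In both cases $\OPT=\O(1)$ by~\eqref{eq:opt}.

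With preemption, let $q\le m$ be the largest integer with $4(2q)^q\le N$. At each time $t=0,\dots,q-1$, select the $\lceil m/q\rceil$ longest lists of capacity $1$, or all of them if there are fewer. Declare their first jobs heavy. Jobs that are never declared heavy are light. Then $H\le q\lceil m/q\rceil\le2m$, so $\OPT=\O(1)$.

The selected lists and the list of capacity $0$ contain at least a $1/q$ fraction of the $U_t$ fresh jobs. If $U_t\ge4m$, Lemma~\ref{lem:lists} gives $U_{t+1}\ge U_t/q-2m/q\ge U_t/(2q)$. Since $U_0=n\ge4m(2q)^q$, we get $U_q>0$. The makespan is at least $q$, which has the claimed order.
\end{proof}

\section{Multiple Machines Batch Allocation}
We now prove the mUETS rows of Table~\ref{tab:main}.

\subsection{Algorithms}
Without preemption, we use Algorithm~\ref{alg:np} again, but let a team share each block.

\begin{theorem}\label{thm:m-np}
Non-preemptive mUETS has a randomized algorithm with competitive ratio
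\[
\O\Big(\min\Big\{\sqrt M,\ \sqrt{\log m\cdot\log(M/\log m)}\Big\}\Big).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:np} with $d=1$ and $s=\lceil\sqrt{\ell/h}\,\rceil$ gives the ratio $\O(sh+\ell/s)=\O(\sqrt{\ell h})$. Theorem~\ref{thm:known} gives the ratio $\O(\sqrt M)$.
\end{proof}

With preemption, a failed attempt on many machines proves that a class has large load. If the load is known to exceed $k^2$, it pays for testing $k$ sampling rates at once on $k$ machines each. Algorithm~\ref{alg:m-p} then either finishes the class or proves that its load exceeds $2^k$. Let $k_0=8$ and $k_{t+1}=2^{k_t/2}$.

\begin{algorithm}[ht]
Attempt the uncompleted jobs of the class on $64$ machines, and stop if this succeeds\;
\For(\tcp*[h]{phase $t$}){$t\ot0,1,2,\dots$}{
Let $k=k_t$, and draw $k$ new samples from the uncompleted jobs of the class\;
Attempt each of $Y_1,\dots,Y_k$ on $k$ machines, in one round\;\label{line:probe}
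Let $I$ be the largest index of a failed sample, or $0$ if there is none\;
Attempt the uncompleted jobs of the class on $8k2^I$ machines, and stop if this succeeds\;\label{line:estimate}
Attempt the uncompleted jobs of the class on $2^k$ machines, and stop if this succeeds\;\label{line:certify}
}
\caption{Procedure for preemptive mUETS; all classes proceed in common rounds}\label{alg:m-p}
\end{algorithm}

\begin{theorem}\label{thm:m-p}
Preemptive mUETS has a randomized $\O(\log^*M)$-competitive algorithm.
\end{theorem}
\begin{proof}
Let $w_0\le M$ be the uncompleted load of a class when Algorithm~\ref{alg:m-p} begins. If the class enters phase $t$, an attempt on $k_t^2$ machines has just failed, so $w_0>k_t^2$ by (A1). We have $k_{t+1}\ge2k_t$ and hence $k_{t+2}\ge2^{k_t}$. Thus all jobs are completed in $\O(\log^*M)$ phases of three rounds each.

Condition on the history up to a phase that the class enters. Let $k$ be the parameter of this phase, and let $w\le w_0$ be the uncompleted load at its start. We show that the expected demand of the class in this phase is $\O(w_0)$. Line~\ref{line:probe} has demand $k^2<w_0$.

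For line~\ref{line:estimate}, put $v_i=k2^i$. The sample $Y_i$ fails only if $p(Y_i)>2k$. By~\eqref{eq:chernoff}, this has probability at most $\min\{1,(2w/v_i)^2\}$. Separating the terms with $v_i\le2w$ from the others gives
\[
\E[k2^I]\le k+\sum_{i\ge1}v_i\min\{1,(2w/v_i)^2\}\le k+8w=\O(w_0).
\]

Line~\ref{line:certify} has demand at most $w_0$ if $w\ge2^k$, and it is not reached if $w\le16k$. Otherwise, choose $i\in[k]$ with $8k2^i<w\le16k2^i$. By (A1), the line is reached only if $I<i$. Then $Y_i$ succeeded, so $p(Y_i)\le3k$. Since $\E\,p(Y_i)>8k$, this has probability at most $e^{-k}$ by~\eqref{eq:chernoff}. In this case the expected demand of the line is at most $2^ke^{-k}\le1\le w_0$.

The loads $w_0$ sum to at most $m$, and the first line has total demand $\O(m)$. The expected total demand is therefore $\O(m\log^*M)$. By Markov's inequality, Lemma~\ref{lem:guess} applies with $r=\O(\log^*M)$.
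\end{proof}

The deterministic algorithm increases the number of machines geometrically, as in~\cite{Goko,KMPS}.

\begin{theorem}\label{thm:m-det}
Preemptive mUETS has a deterministic $\O(\log M/\log\log M)$-competitive algorithm.
\end{theorem}
\begin{proof}
Let $q\ge2$ be the least integer with $q^q\ge M$. In round $t$, attempt each unfinished class on $q^{t-1}$ machines. By (A1), all attempts in round $q+1$ succeed. By (A2), the total demand is at most $3m+qm/2$. Lemma~\ref{lem:guess} gives the ratio $\O(q)$.
\end{proof}

\subsection{Lower bounds}
The randomized non-preemptive bound uses the same distribution as for sUETS.

\begin{theorem}\label{thm:m-np-hard}
Every randomized algorithm for non-preemptive mUETS has competitive ratio
\[
\Omega\Big(\min\Big\{\sqrt M,\ \sqrt{\log m\cdot\log(M/\log m)}\Big\}\Big).
\]
\end{theorem}
\begin{proof}
With $K$ and $\lambda$ as in Lemma~\ref{lem:np-hard}, let $T=\big\lfloor\sqrt{(\lambda/8)\ln(1+K/\lambda)}\big\rfloor$. We have
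\[
\lambda\ln(1+K/\lambda)=\Theta\big(\min\{K,\ \log m\cdot\log(K/\log m)\}\big).
\]
Thus $T$ has the claimed order if $K=M$, and $T=\Omega(\log m)$ otherwise. We may assume $K\ge32$ and $T\ge1$. For $y=2\gamma T=4T^2/\lambda$, we get
\[
4T^2e^{2\gamma T}=\lambda ye^y<\lambda(e^{2y}-1)\le K,
\]
so Lemma~\ref{lem:np-hard} applies.
\end{proof}

With preemption, a type that receives few machines can be held up for one time unit by a few heavy jobs. We show that this keeps happening to some types for $\Omega(\log^*M)$ time units.

\begin{theorem}\label{thm:m-p-hard}
Every randomized algorithm for preemptive mUETS has competitive ratio $\Omega(\log^*M)$.
\end{theorem}
\begin{proof}
Take $m$ types with $M$ jobs each, and make each job heavy independently with probability $1/M$. Put $a_0=8$ and $a_{t+1}=2^{a_t^4}$. Let $T$ be the largest integer with $a_T\le\sqrt M$, so that $T=\Theta(\log^*M)$. Fix a deterministic algorithm. Let $\mathcal E_t$ be the event that at least $m/a_t$ types each have at least $M/a_t$ fresh jobs at time $t$. The event $\mathcal E_0$ always holds.

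For $t<T$, condition on a run before $t$ that satisfies $\mathcal E_t$. Write $a=a_t$ and $a'=a_{t+1}$. The total capacity in Lemma~\ref{lem:lists} is at most $tm\le am/2$, so at most $m/(2a)$ types have total capacity $a^2$ or more. Hence at least $m/(2a)$ types have at least $M/a$ fresh jobs and total capacity less than $a^2$.

Such a type has at most $a^2$ lists, and the longest has at least $M/a^3$ jobs. From the front of this list, take $a^2$ consecutive segments of $b=\lfloor M/(2a^5)\rfloor\ge M/(4a^5)$ jobs each. A segment contains a heavy job with probability at least $b/(2M)\ge a^{-6}$. With probability at least $a^{-6a^2}$, all of them do. In that case, by Lemma~\ref{lem:lists}, the rest of the list is fresh at time $t+1$. It contains at least $M/(2a^3)\ge M/a'$ jobs.

These events are independent for different types. The expected number that occur is at least
\[
\frac m{2a}\cdot a^{-6a^2}\ge\frac{2m}{a'}\ge2\sqrt M,
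\]
because $2+(6a^2+1)\log_2a\le a^4$ for $a\ge8$. By~\eqref{eq:chernoff}, $\mathcal E_{t+1}$ holds with conditional probability at least $1-e^{-\sqrt M/4}$. For large $M$, we get $\Pr[\mathcal E_T]\ge1-Te^{-\sqrt M/4}\ge1/2$. The distribution is $T$-hard.
\end{proof}

The last theorem adapts the deterministic adversaries of~\cite{KMPS} and completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:m-det-hard}
Every deterministic algorithm for mUETS has competitive ratio $\Omega(\sqrt M)$ without preemption and $\Omega(\log M/\log\log M)$ with preemption.
\end{theorem}
\begin{proof}
Take $m$ types with $M$ jobs each. At most $m$ jobs will be heavy, so $\OPT=\O(1)$ by~\eqref{eq:opt}.

Without preemption, run the algorithm with all jobs light. If a batch on $s$ machines contains at least $s\sqrt M$ jobs of one type, make these at most $M$ jobs heavy. The batch then takes time at least $\sqrt M$. Otherwise, each type is set up at least $\sqrt M$ times, counted over all machines. The total setup time is then at least $m\sqrt M$.

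With preemption, let $q$ be the largest integer with $4q^{2q}<M$. We may assume $q\ge2$. Let $\kappa_i(t)$ be the total capacity of the lists of type $i$ at time $t$. Put $A_0=[m]$. At time $t=0,\dots,q-1$, let $A_{t+1}$ consist of the $\lfloor|A_t|/q^2\rfloor$ types in $A_t$ with the smallest $\kappa_i(t)$. In each list of these types with capacity $s$, declare the first $s$ jobs heavy, or all jobs if there are fewer. Jobs that are never declared heavy are light.

The total capacity is at most $qm$. Hence at most $m/q$ jobs are declared heavy at each time, and $H\le m$. We have $|A_t|=\lfloor m/q^{2t}\rfloor\ge m/(2q^{2t})$ for $t\le q$. Every $i\in A_{t+1}$ therefore satisfies
\[
\kappa_i(t)\le\frac{qm}{|A_t\setminus A_{t+1}|}\le\frac{2qm}{|A_t|}\le4q^{2t+1}.
\]
By Lemma~\ref{lem:lists}, at most $\kappa_i(t)$ fresh jobs of type $i$ start during $[t,t+1)$. Thus a type in $A_q\ne\emptyset$ has at most $\sum_{t<q}4q^{2t+1}\le4q^{2q}<M$ jobs started before time $q$. The makespan is at least $q=\Omega(\log M/\log\log M)$.
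\end{proof}

\section{Conclusion and Discussion}
We have determined the randomized and deterministic competitive ratios of the four UETS problems for every $n$ and $m$, up to constant factors. We did not optimize these factors. We close with two extensions.

The only computationally hard step in our algorithms is finding the partition that defines $C$. With an $\alpha$-approximate partition, the proofs of Lemmas~\ref{lem:guess} and~\ref{lem:np} and the analyses of the procedures hold with $\alpha\cdot\OPT$ in place of $\OPT$. Their ratios thus grow by a factor of at most $\alpha$. As explained in~\cite{KMPS}, a constant $\alpha$ can be achieved in polynomial time for type-specific and TSP-based setup times, and the algorithms of Theorem~\ref{thm:known} then lose only a constant factor.

The bounds also extend to jobs that arrive over time. The IGNORE strategy~\cite{SWW,KMPS} runs an algorithm on the waiting jobs, disregards new arrivals until this run ends, and repeats. For a randomized algorithm the usual analysis needs a change, because the run in progress at the last release time $\tau\le\OPT$ is biased toward being long.

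Suppose that the algorithm is $\rho$-competitive for at most $n$ jobs. Let $L_k$ be the length of run $k$, and let $V_k\le\min\{L_k,\OPT\}$ be the optimal makespan of its jobs without release times. Let $S$ be the set of runs that start before $\tau$. All runs in $S$ but the last are disjoint intervals within $[0,\tau]$, so $\sum_{k\in S}V_k\le2\OPT$. For a fixed instance, both $V_k$ and the event $k\in S$ are determined when run $k$ starts. Hence $\E\sum_{k\in S}L_k\le\rho\,\E\sum_{k\in S}V_k\le2\rho\,\OPT$. One more run follows, and the expected makespan is at most $\tau+3\rho\,\OPT\le(3\rho+1)\OPT$.

\end{document}
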